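\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{question}{Question}
\newtheorem*{Effros}{Effros' Theorem}

\newcommand{\sm}{\smallsetminus}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\Alt}{\mathfrak A_5}

\begin{document}

\title[Homogeneous continua and separation by arcs]
{Homogeneous continua of dimension at least two are not separated by arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that no arc, and more generally no dendrite, separates a
homogeneous continuum of dimension at least two. This answers a question
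of Kallipoliti and Papasoglu, with no assumption of local connectedness.
The same holds for acyclic polyhedra of positive codimension. On the other
hand, we construct a locally connected homogeneous continuum of dimension
two which is separated by an acyclic curve.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to prove the following theorem and to examine how
far it can be extended.

\begin{theorem}\label{dendrite}
Let $X$ be a homogeneous continuum with $\dim X\ge 2$. Then no dendrite
separates $X$. In particular no arc separates $X$.
\end{theorem}

A continuum is a compact connected metric space, and a space is homogeneous
if its homeomorphisms act transitively on it. A dendrite is a locally
connected continuum containing no simple closed curve. A set $L$ separates
$Y$ if $Y\sm L$ is disconnected, and a region is a nonempty connected open
set. Cohomology is \v Cech cohomology, with integer coefficients unless
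others are indicated. The hypothesis on the dimension is necessary, since
the Menger curve is separated by an arc. The proof uses Effros' theorem and
the sheaf of top-dimensional cycles of $X$ (see sec.~2).

Kallipoliti and Papasoglu (\cite{KP}) showed that arcs do not separate
homogeneous continua which are locally connected and simply connected. They
asked (\cite[Question 1]{KP}) whether this is true of all locally connected
homogeneous continua of dimension $2$. Higher dimensions are covered by
Krupski's theorem (\cite{Kr1}, \cite{Kr2}) that a closed separator has
codimension at most $1$. The answer was known to be positive when
$H^2(X)\ne0$ (\cite{KTV}, \cite{V1}), and when $X$ is strongly locally
homogeneous, by a theorem of van Mill and Valov (\cite{MV}).

Valov (\cite{V2}) extended the latter result to certain acyclic separators
in all dimensions. When $X$ is merely homogeneous he needs a point of the
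separator with a `special' base, which provides an acyclic partition between
the boundaries of any two nested neighborhoods. An arc has no such base,
because the neighborhoods may be disconnected, and arcs are treated in
\cite{V2} only under strong local homogeneity. See \cite{V3} for a survey.

Theorem \ref{dendrite} answers the question in full. It contains the theorem
of \cite{KP}, because a locally connected, simply connected continuum of
dimension $1$ is a dendrite, and so is not homogeneous. It has the following
counterpart in higher dimensions, where a polyhedron in $X$ is any subset
homeomorphic to a finite simplicial complex.

\begin{theorem}\label{polyhedron}
Let $X$ be a homogeneous continuum with $\dim X\ge n\ge2$, and let
$L\subset X$ be a polyhedron with $\dim L\le n-1$, $H_1(L)=0$ and
$H^{n-1}(L)=0$. Then $L$ does not separate $X$. In particular $X$ is not
separated by a cell, or by an acyclic polyhedron, of dimension less than
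$\dim X$.
\end{theorem}

We prove both theorems more generally for regions containing the dendrite or
the polyhedron, in any homogeneous, locally compact, separable metric space.
This is the setting of \cite{MV}. For simply connected continua we also
determine when an arc can separate locally.

\begin{theorem}\label{sphere}
Let $X$ be a homogeneous continuum with $\dim X\ge2$. Suppose that some
region of $X$ is separated by a finite graph $L\subset X$. Then $X$ is
locally connected. If $X$ is also simply connected, then it is homeomorphic
to $S^2$.
\end{theorem}

The statement one would most like to have is that no compactum $C$ with
$\dim C\le n-1$ and $H^{n-1}(C)=0$ separates a homogeneous continuum of
dimension $n$. For ANR's this is a problem of Bing and Borsuk (\cite{BB}).
Without local connectedness it fails easily. Let $P$ be the pseudo-arc,
$x\in P$, and let $J\subset S^1$ be an arc. Then $P\times S^1$ is separated
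by the tree-like continuum $(P\times\partial J)\cup(\{x\}\times J)$. We show
that it also fails for locally connected continua.

\begin{theorem}\label{example}
There is a locally connected homogeneous continuum $X$ of dimension $2$
which is separated by a $1$-dimensional continuum $C$ with $H^1(C)=0$.
\end{theorem}

Taking products with a torus gives a counterexample in every dimension
$n\ge2$. A locally connected curve with $H^1=0$ is a dendrite. So for
acyclic curves it is local connectedness of the curve, and not of $X$, that
rules out separation.

Several ideas below come from earlier work. The use of Effros' theorem to
push a minimal set across a separator is Krupski's. Passing to the two-sided
part of an arc and looking at its last point is done in \cite{MV}. That
small homeomorphisms fix finitely many cohomology classes is the basis of
the work of Bredon and Bryant on homogeneous ANR's (\cite{Br}, \cite{Bry}).
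The new point is to use this finiteness on the separator, with no assumption
on the local structure of $X$. It allows us to cut a cycle repeatedly
without shrinking its domain (Lemma \ref{key}).

The example is a generic inverse limit, in the spirit of projective
Fra\"\i ss\'e theory (\cite{IS}, \cite{PS}, \cite{BK}). It can be compared
with the homogeneous Pontryagin surfaces of \cite{F}. Its separator is
modelled on the curve of Case and Chamberlin (\cite{CC}) and is not
tree-like. We leave two questions open.

\begin{question}
Can a tree-like continuum separate a locally connected homogeneous continuum
of dimension $2$?
\end{question}

\begin{question}
Does Theorem \ref{polyhedron} hold for all compact absolute retracts $L$ of
dimension at most $n-1$?
\end{question}

Theorem \ref{dendrite} is the case $n=2$ of the second question. A positive
answer for all $n$ would show that there is no nondegenerate
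finite-dimensional homogeneous compact absolute retract, which is another
problem from \cite{BB}. To see this, put such a space in place of $P$ above.

\section{Preliminaries}

In sections 2--4, $X$ is a homogeneous, locally compact, separable metric
space. By the countable sum theorem every nonempty open subset of $X$ has
the same dimension as $X$. For open sets we write $V\Subset U$ if
$\overline V$ is a compact subset of $U$. Let $G$ be the group of
homeomorphisms of $X$, with the topology of uniform convergence on the
one-point compactification $X^*$. We use the following form of the theorem
of \cite{E} (see \cite[Theorem 2.5]{V2} for the locally compact case).

\begin{Effros}
If $N\subset G$ is open and $x\in X$, then $Nx=\{hx:h\in N\}$ is open in
$X$.
\end{Effros}

\begin{defin}
A wall in an open set $\Gamma\subset X$ is a decomposition
$\Gamma=A\cup C\cup B$ into disjoint nonempty sets, such that $A,B$ are open
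and $C\subset\overline A\cap\overline B$.
\end{defin}

\begin{lemma}\label{wall}
Let $L\subset X$ be compact with $\dim L<\dim X$. If $L$ separates a region
$\Gamma$, there is a wall $\Gamma=A\cup C\cup B$ with $C\subset L$. If
$L\subset\Gamma$, then $C$ is compact.
\end{lemma}

\begin{proof}
Write $\Gamma\sm L$ as a disjoint union of nonempty open sets $A_0,B_0$.
Since $L$ is nowhere dense, $\Gamma\subset\overline{A_0}\cup\overline{B_0}$.
Take $A=\Gamma\sm\overline{B_0}$, $B=\Gamma\sm\overline{A_0}$ and
$C=\Gamma\cap\overline{A_0}\cap\overline{B_0}$. The set $C$ is closed in
$\Gamma$, and it is nonempty because $\Gamma$ is connected.
\end{proof}

The next two lemmas are essentially due to Krupski. We include the proofs,
which also cover the case $\dim X=\infty$.

\begin{lemma}\label{cross}
Let $\Gamma=A\cup C\cup B$ be a wall, $p\in C$, and let $N\subset G$ be
open. Suppose that $M\subset X$ meets $N^{-1}p$, that $\dim M>\dim C$, and
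that $hM\subset\Gamma$ for all $h\in N$. Then $hM$ meets both $A$ and $B$
for some $h\in N$.
\end{lemma}

\begin{proof}
Choose $x\in M$ and $h_0\in N$ with $h_0x=p$. Since $h_0M\not\subset C$,
there is $y\in M$ with $h_0y\in A$, say. The set $N'=\{h\in N:hy\in A\}$ is
open and contains $h_0$. So $N'x$ is a neighborhood of $p$, and it meets
$B$.
\end{proof}

\begin{lemma}\label{krupski}
If $\Gamma=A\cup C\cup B$ is a wall and $\dim C=k<\infty$, then
$\dim X\le k+1$.
\end{lemma}

\begin{proof}
Suppose that $\dim X\ge k+2$. Choose $p\in C$, a neighborhood
$V\Subset\Gamma$ of $p$, and an open neighborhood $N$ of the identity with
$hV\subset\Gamma$ for $h\in N$. The open set $V\cap N^{-1}p$ contains a
compactum $Y$ of dimension at least $k+2$. So there are a closed set
$F\subset Y$ and a map $f:F\to S^{k+1}$ which does not extend to $Y$. Let
$M\subset Y$ be a minimal closed set such that $f$ does not extend to
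$F\cup M$. Then $\dim M>k$.

By Lemma \ref{cross}, $M$ is a union of two proper closed subsets $M_1,M_2$
with $\dim(M_1\cap M_2)\le k$. The map $f$ extends to each $F\cup M_i$. On
$F\cup(M_1\cap M_2)$ the two extensions differ only on a set of dimension at
most $k$, so they are homotopic there (\cite[Chapter VI]{HW}). By the
homotopy extension theorem $f$ extends to $F\cup M$, a contradiction.
\end{proof}

Let $\T=\mathbb R/\Z$, and let $\|t\|$ be the distance from $t\in\T$ to $0$.
Every nonzero $t\in\T$ has an integer multiple $mt$ with $\|mt\|\ge1/3$.

\begin{defin}
Let $Y$ be a locally compact separable metric space with $\dim Y\le k$. The
group of $k$-cycles of $Y$ is
\[
Z_k(Y)=\Hom(H^k_c(Y),\T),
\]
where $H^*_c$ is cohomology with compact supports. It is a compact group in
the topology of pointwise convergence.
\end{defin}

We need some standard facts (see \cite{Br}). For $U\subset Y$ open, the
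natural map $H^k_c(U)\to H^k_c(Y)$ gives a restriction map
$Z_k(Y)\to Z_k(U)$. The functor $H^k_c$ commutes with directed unions of
open sets, $H^{k+1}_c$ vanishes, and $\Hom(\,\cdot\,,\T)$ is exact. So the
Mayer--Vietoris sequence shows that $U\mapsto Z_k(U)$ is a sheaf on $Y$. In
particular a cycle $z$ has a closed support, $\supp z$. For $E\subset Y$
closed, the exact sequence
\[
H^k_c(Y\sm E)\to H^k_c(Y)\to H^k_c(E)\to0
\]
identifies $Z_k(E)$ with the group of cycles of $Y$ supported in $E$. Hence
\emph{the support of a nonzero $k$-cycle has dimension $k$}.

Suppose now that $\dim X=n<\infty$, and let $\omega$ be the sheaf of
$n$-cycles of $X$. A homeomorphism $h$ carries $z\in\omega(U)$ to
$hz\in\omega(hU)$, where $(hz)(\alpha)=z(h^*\alpha)$. By Alexandroff's
theorem that covering dimension and integral cohomological dimension agree
in finite dimensions (see \cite{Ku}), $H^n_c(U)\ne0$ for some open $U$. By
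homogeneity, \emph{every stalk of $\omega$ is nonzero}.

\begin{defin}
Let $\Gamma=A\cup C\cup B$ be a wall with $\dim C\le n-1$, and let
$U\subset\Gamma$ be open. Consider the exact sequence
\begin{equation}\label{exact}
H^{n-1}_c(U\cap C)\xrightarrow{\ \delta\ }H^n_c(U\cap A)\to
H^n_c(U\cap(A\cup C))\to0 .
\end{equation}
For $z\in\omega(U)$ we put
$\partial z=(z|_{U\cap A})\circ\delta\in Z_{n-1}(U\cap C)$.
\end{defin}

One may think of $\partial z$ as the boundary of the part of $z$ that lies
in $A$. The map $\partial$ commutes with restriction. So it is a morphism
from $\omega|_C$ to the sheaf of $(n-1)$-cycles of $C$, and
$\supp\partial z\subset\supp z$.

\begin{lemma}\label{split}
Let $z\in\omega(U)$ with $\partial z=0$. Then $z=z^++z^-$ with
$z^\pm\in\omega(U)$, where $z^+$ vanishes on $U\cap B$ and $z^-$ vanishes on
$U\cap A$. Moreover $\supp z^\pm\subset\supp z$.
\end{lemma}

\begin{proof}
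By \eqref{exact}, $z|_{U\cap A}$ extends to a cycle
$z^+\in Z_n(U\cap(A\cup C))\subset\omega(U)$. Put $z^-=z-z^+$. On
$U\sm\supp z$ both cycles are supported in $C$, so they vanish there because
$\dim C<n$.
\end{proof}

\section{Proof of Theorem \ref{dendrite}}

In the next two lemmas $\dim X=n<\infty$, and $\Gamma=A\cup C\cup B$ is a
wall such that $C$ is contained in a compact ANR $L\subset X$ with
$\dim L\le n-1$. Dendrites and polyhedra are ANR's.

\begin{lemma}\label{rigid}
Let $V\Subset U\subset\Gamma$. There is a neighborhood $N$ of the identity
in $G$ such that, for all $h\in N$ and $z\in\omega(U)$, we have
$V\subset hU$ and
\[
\partial(hz)=\partial z\quad\text{on }V\cap C .
\]
If $x\in V\cap\supp\partial z$, then $N^{-1}x\subset\supp z$. In particular
$\supp\partial z$ lies in the interior of $\supp z$.
\end{lemma}

\begin{proof}
Choose $V'$ with $V\Subset V'\Subset U$. Since $L$ is a compact ANR, there
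are a polyhedron $K$ and maps $\varphi:L\to K$, $\psi:K\to L$ such that
$\psi\varphi$ is homotopic to the identity by a homotopy which keeps
$L\sm V'$ away from $\overline V$. Choose a subpolyhedron $K_0$ with
$\varphi(L\sm V')\subset K_0\subset\psi^{-1}(L\sm\overline V)$. The
inclusion $(L,L\sm V')\to(L,L\sm V)$ factors up to homotopy through
$(K,K_0)$. Therefore the map
$H^{n-1}_c(V\cap L)\to H^{n-1}_c(V'\cap L)$ has finitely generated image.

As $\dim L\le n-1$, the map $H^{n-1}_c(V\cap L)\to H^{n-1}_c(V\cap C)$ is
onto. So the image of $H^{n-1}_c(V\cap C)$ in $H^{n-1}_c(V'\cap C)$ is also
finitely generated, say by $\beta_1,\dots,\beta_m$. Let $\alpha_i$ be the
image of $\delta\beta_i$ in $H^n_c(V')$. It is represented by a map $f_i$
from $X^*$ to a finite subcomplex of a simplicial $K(\Z,n)$, sending
$X^*\sm V'$ to the base point.

If $h$ is close enough to the identity, then $V'\subset hU$ and each $f_ih$
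is homotopic to $f_i$ relative to $X^*\sm U$. Then $h^*\alpha_i=\alpha_i$ in
$H^n_c(U)$, so $(hz)(\alpha_i)=z(\alpha_i)$ for every $z\in\omega(U)$. This
proves the first assertion.

If $x\in V\cap\supp\partial z$ and $h\in N$, then
$x\in\supp\partial(hz)\subset h(\supp z)$. So $N^{-1}x\subset\supp z$, and
$N^{-1}x$ is a neighborhood of $x$ by Effros' theorem.
\end{proof}

\begin{lemma}\label{key}
Let $p\in C$ and let $z$ be an $n$-cycle defined near $p$. If $\partial z$
vanishes near $p$, then $z$ vanishes near $p$. In other words, $\partial$ is
injective on stalks.
\end{lemma}

\begin{proof}
Let $U\subset\Gamma$ be a neighborhood of $p$ on which $z$ is defined and
$\partial z=0$. Choose neighborhoods $V\Subset V'\Subset U$ of $p$. By Lemma
\ref{rigid} there is an open neighborhood $N$ of the identity such that
$hV\subset V'\subset hU$ and $\partial(hz)=0$ on $V'\cap C$ for all
$h\in N$. Thus $z|_V$ belongs to the closed subgroup
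\[
\cS=\{w\in\omega(V):\partial(hw)=0\text{ for all }h\in N\}.
\]
For $h\in N$ let $A_h,C_h,B_h$ be the intersections of $V$ with $h^{-1}A$,
$h^{-1}C$, $h^{-1}B$. For $w\in\cS$, Lemma \ref{split} gives cycles
$w_h^\pm=h^{-1}\big((hw)^\pm\big)\in\omega(V)$ whose sum is $w$.

We claim that $w_h^\pm\in\cS$. It is enough to consider $v=w_h^+$. Let
$g\in N$. The cycle $v$ agrees with $w$ on $A_h$ and vanishes on $B_h$.
Since $\partial(gw)=0$, it follows that
\[
\supp\partial(gv)\subset gC_h .
\]
On the other hand $\supp v\subset A_h\cup C_h$. The interior of
$A_h\cup C_h$ is $A_h$, because every point of $C_h$ is a limit of points of
$B_h$. So Lemma \ref{rigid}, applied to $gv$, gives
\[
\supp\partial(gv)\subset gA_h .
\]
The sets $gC_h$ and $gA_h$ are disjoint. Hence $\partial(gv)=0$, which
proves the claim.

Suppose now that $p\in\supp z$. The set $W=V\cap N^{-1}p$ is an open
neighborhood of $p$, so $z(\alpha)\ne0$ for some $\alpha\in H^n_c(W)$. For
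$M$ closed in $V$ put
\[
\cS(M)=\{w\in\cS:\supp w\subset M,\ \|w(\alpha)\|\ge1/3\}.
\]
These sets are compact, and $\cS(\bigcap M_i)=\bigcap\cS(M_i)$. The set
$\cS(V)$ contains a multiple of $z|_V$. By Zorn's lemma there is a minimal
$M$ with $\cS(M)\ne\emptyset$. Let $w\in\cS(M)$. Then $M=\supp w$, so
$\dim M=n$, and $M$ meets $W$ because $w(\alpha)\neq0$.

By Lemma \ref{cross} there is $h\in N$ such that $M$ meets both $A_h$ and
$B_h$. The supports of $w_h^+$ and $w_h^-$ are then proper subsets of $M$.
Both cycles lie in $\cS$, and at least one of them is nonzero on $\alpha$. A
suitable multiple of that one contradicts the minimality of $M$.
\end{proof}

We can now prove Theorem \ref{dendrite}. Let $\dim X\ge2$, and suppose that
a region $\Gamma$ is separated by a dendrite $L\subset\Gamma$. By Lemma
\ref{wall} there is a wall $\Gamma=A\cup C\cup B$ with $C\subset L$ compact.
By Lemma \ref{krupski}, $\dim X=2$ and $\dim C=1$.

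Let $D\subset L$ be a minimal continuum containing $C$. It is a
nondegenerate dendrite, so it has an end point $p$ (see
\cite[Chapters VI and X]{N}). This means that $p$ has arbitrarily small open
neighborhoods $O$ in $D$ whose boundary is a single point. For such an $O$
the set $D\sm O$ is a continuum. By minimality it does not contain $C$, and
therefore $p\in C$.

Since $H^1(D)=0$ and $D\sm O$ is connected, we have
$H^1_c(O)=H^1(D,D\sm O)=0$. So $Z_1(O\cap C)\subset Z_1(O)=0$, and
$\partial z$ vanishes near $p$ for every $2$-cycle $z$ defined near $p$. By
Lemma \ref{key} the stalk of $\omega$ at $p$ is zero. This contradiction
proves Theorem \ref{dendrite}. \qed

\section{Proofs of Theorems \ref{polyhedron} and \ref{sphere}}

For a prime $\ell$, let $\omega[\ell]$ be the subsheaf of $\omega$
annihilated by $\ell$.

\begin{lemma}\label{orient}
Let $\dim X=n$, $2\le n<\infty$. Suppose that there is a wall
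$\Gamma=A\cup C\cup B$ with $C$ contained in a polyhedron $L\subset X$ of
dimension at most $n-1$. Then for some prime $\ell$ the sheaf
$\cL=\omega[\ell]$ is locally constant with stalk $\Z/\ell$. Moreover $X$ is
locally connected.
\end{lemma}

\begin{proof}
By Lemma \ref{key} some cycle $z$ has $\partial z\ne0$. The support of
$\partial z$ has dimension $n-1$, so it contains a point $p$ of an open
$(n-1)$-simplex of $L$. The point $p$ has a base of neighborhoods
$U\subset\Gamma$ such that $U\cap L$ is an open $(n-1)$-ball. For these we
have $Z_{n-1}(U\cap C)\subset Z_{n-1}(U\cap L)\cong\T$, and the restriction
maps between the groups $Z_{n-1}(U\cap L)$ are isomorphisms. So by Lemma
\ref{key} the stalk $\omega_p$ embeds in $\T$.

The image in $\T$ of the compact group $\omega(U)$ is closed, and it is
nonzero for small $U$. It therefore contains an element of some prime order
$\ell$. Thus $\cL_p\cong\Z/\ell$, and by homogeneity all stalks of $\cL$ are
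$\Z/\ell$.

If a cycle $s$ has a nonzero germ at $p$, then so does $\partial s$. By
Lemma \ref{rigid}, $p$ is an interior point of $\supp s$. By homogeneity the
support of every $n$-cycle is open. So a section of $\cL$ with a nonzero
germ at a point generates all nearby stalks, and $\cL$ is locally constant.

Finally, let $U\subset\Gamma$ be an open neighborhood of $p$ on which $\cL$
has a nowhere vanishing section $s$. Choose a neighborhood $V\Subset U$ of
$p$, and let $N$ be given by Lemma \ref{rigid}. Let $U'\ni p$ be open and
closed in $U$, and let $z$ be the cycle equal to $s$ on $U'$ and to $0$ on
$U\sm U'$. Then $p\in\supp\partial z$, so $N^{-1}p\subset\supp z=U'$.

Hence the quasi-component of $p$ in $U$ is a neighborhood of $p$, and $U$
can be taken arbitrarily small. By homogeneity all quasi-components of all
open subsets of $X$ are open. They are then connected, so $X$ is locally
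connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polyhedron}]
Suppose that $L$ separates a region $\Gamma\supset L$. By Lemmas \ref{wall}
and \ref{krupski}, $\dim X=n$ and there is a wall $\Gamma=A\cup C\cup B$
with $C\subset L$ compact. Let $\cL$ be given by Lemma \ref{orient}. Its
structure group $(\Z/\ell)^\times$ is abelian and $H_1(L)=0$, so $\cL|_L$
has a nowhere vanishing section $s$. By Lemma \ref{key}, $\partial(s|_C)$ is
a nonzero element of
\[
Z_{n-1}(C)\subset Z_{n-1}(L)=\Hom(H^{n-1}(L),\T).
\]
This contradicts $H^{n-1}(L)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
By Lemmas \ref{wall}, \ref{krupski} and \ref{orient}, $X$ has dimension $2$,
is locally connected, and $\cL=\omega[\ell]$ is locally constant with stalk
$\Z/\ell$ for some prime $\ell$. Assume that $X$ is simply connected. Then
all its covering spaces are trivial, so $\cL$ is constant and
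$H^1(X;\Z/\ell)=0$.

Let $J\subset X$ be a simple closed curve. The exact sequence
\[
0\to H^1(J;\Z/\ell)\to H^2_c(X\sm J;\Z/\ell)\to H^2(X;\Z/\ell)
\]
shows that the last map is not injective. For $U$ open we have
$H^2_c(U;\Z/\ell)=H^2_c(U)\otimes\Z/\ell$, and the dual of this vector space
is $\cL(U)$. So the restriction $\cL(X)\to\cL(X\sm J)$ is not onto. As $\cL$
is constant, $X\sm J$ is disconnected.

Thus every simple closed curve separates $X$. By Lemmas \ref{wall} and
\ref{krupski} no pair of points does. By Bing's theorem (\cite{Bi}), a
nondegenerate locally connected continuum with these two properties is
homeomorphic to $S^2$.
\end{proof}

\section{Proof of Theorem \ref{example}}

We construct $X$ as an inverse limit of polyhedra. A homology class with
twisted coefficients keeps the dimension from dropping below $2$. The
twisting is by a perfect group, which allows us to kill the first cohomology
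of a separator without losing this class.

In this section polyhedra are compact, and we use the basic facts of PL
topology from \cite{RS}. A map is monotone if it is onto and its
point-inverses are connected. Under a monotone map of compacta, preimages of
connected sets are connected. It follows that a monotone map of connected
polyhedra pulls back connected coverings to connected coverings, and so is
surjective on fundamental groups.

\begin{defin}
A marked polyhedron is a connected polyhedron $K$ together with a local
system $\cV$ of finite-dimensional rational vector spaces and a class
$z\in H_2(K;\cV)$. A map $f:(K',\cV',z')\to(K,\cV,z)$ is good if it is PL
and monotone, and $f_*z'=z$ for some isomorphism $\cV'\cong f^*\cV$.
\end{defin}

Compositions of good maps are good. A PL homeomorphism of a marked
polyhedron which is isotopic to the identity is good. We omit pulled back
local systems from the notation for homology.

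\begin{lemma}\label{amalgam}
Let $f_i:K_i\to K$, $i=1,2$, be good maps. There are a marked polyhedron $Y$
and good maps $q_i:Y\to K_i$ with $f_1q_1=f_2q_2$.
\end{lemma}

\begin{proof}
Let $Y=\{(a,b)\in K_1\times K_2:f_1a=f_2b\}$. This is a polyhedron and its
projections $q_1,q_2$ are monotone, so it is connected. Identify the local
system of $K_i$ with $f_i^*\cV$ in such a way that $f_{i*}z_i=z$.

Let $J$ be the double mapping cylinder of $q_1$ and $q_2$. The fibers of the
natural map $J\to K$ are the joins $f_1^{-1}(x)*f_2^{-1}(x)$. A join of two
nonempty connected polyhedra has no reduced rational cohomology in degrees
at most $2$. By the Vietoris mapping theorem (\cite[II.11]{Br}), applied to
the dual system $\cV^*$, the map $H_2(J)\to H_2(K)$ is an isomorphism.

So $z_1$ and $z_2$ have the same image in $H_2(J)$. By the Mayer--Vietoris
sequence they are the images of a single class in $H_2(Y)$. We mark $Y$ by
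this class.
\end{proof}

\begin{lemma}\label{manifold}
Every marked polyhedron $K$ is the image of a good map from a marked closed
PL manifold.
\end{lemma}

\begin{proof}
Let $N$ be a regular neighborhood of $K$ in a Euclidean space. It collapses
to $K$. An elementary collapse gives a PL retraction whose fibers are points
or segments, so there is a monotone PL retraction $N\to K$. Put
$M=\partial(N\times I^2)$, where $I=[0,1]$. The projection $M\to N$ has
fibers $I^2$ or $\partial I^2$. Hence the composition $M\to K$ is monotone.
It has the section $x\mapsto(x,0,0)$, which we use to lift $z$.
\end{proof}

Let the alternating group $\Alt$ act on the space $E$ of vectors in $\Q^5$
with coordinate sum $0$. The group $\Alt$ is perfect, and the space of
coinvariants of $E$ is zero.

\begin{defin}
A splitting of a marked polyhedron $K$ is a decomposition $K=K^+\cup K^-$
into subpolyhedra, such that $S=K^+\cap K^-$ is connected and $\cV|_S$ has
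fiber $E$ and monodromy group $\Alt$.
\end{defin}

The preimage of a splitting under a good map is again a splitting.

\begin{lemma}\label{cut}
Let $K=K^+\cup K^-$ be a splitting. Fix a metric on $K$ and $\ep>0$. There
are a good map $f:Y\to K$ and a splitting $Y=Y^+\cup Y^-$ with
$f(Y^\pm)\subset K^\pm$, such that $S'=Y^+\cap Y^-$ has the following
properties:
\begin{enumerate}
\item the map $f^*:H^1(S;\Z)\to H^1(S';\Z)$ is zero;
\item there is a map $r$ from $S'$ to a finite graph such that all the sets
$f(r^{-1}(t))$ have diameter less than $\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma\in H_1(S;\cV)$ be the Mayer--Vietoris boundary of $z$. Let
$\pi=\pi_1(S)$, let $\pi'$ be its commutator subgroup, and let
$\widehat S\to S$ be the covering corresponding to $\pi'$. Since $\Alt$ is
perfect, $\pi'$ maps onto $\Alt$. So the coinvariants $E_{\pi'}$ are zero.
The exact sequence of group homology
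\[
H_1(\pi';E)\to H_1(\pi;E)\to H_1(\pi/\pi';E_{\pi'})
\]
shows that $\gamma$ is the image of a class in $H_1(\widehat S;\cV)$.

Triangulate $S$ with mesh less than $\ep/2$. Choose a finite connected
subgraph $T$ of the $1$-skeleton of $\widehat S$ which carries this class,
has monodromy group $\Alt$, and contains a lift of every vertex of $S$. For
each simplex $\sigma$ of $S$, attach a copy of $\sigma$ to $T$ by
identifying one of its vertices with a lift of that vertex. Call the result
$S'$. It has a natural PL surjection $q:S'\to S$, and a deformation
retraction $r:S'\to T$ which collapses the attached simplices. We have
$q_*\pi_1(S')\subset\pi'$, and $\gamma=q_*\gamma'$ for some
$\gamma'\in H_1(S';\cV)$.

Choose a PL embedding $j:S'\to I^d$ and put $Y^\pm=K^\pm\times I^d$. The map
$(q,j)$ embeds $S'$ in both $Y^+$ and $Y^-$. Let $Y$ be obtained by gluing
them along $S'$, and let $f:Y\to K$ be given by the projections. A fiber of
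$f$ is either a cube or two cubes glued along a nonempty set, so $f$ is
monotone. Since $f|_{S'}=q$, properties (1) and (2) hold.

It remains to lift $z$. The maps $Y^\pm\to K^\pm$ are homotopy equivalences
and $\gamma$ vanishes in $H_1(K^\pm)$, so $\gamma'$ vanishes in
$H_1(Y^\pm)$. Thus $\gamma'$ is the Mayer--Vietoris boundary of some
$z'\in H_2(Y)$. The class $z-f_*z'$ has zero boundary. It therefore comes
from $H_2(K^+)\oplus H_2(K^-)$, and so it lies in the image of $f_*$. Hence
$z$ lies in the image of $f_*$ too.
\end{proof}

We now construct the inverse sequence. Let $R$ be a wedge of two circles,
with the local system $\cV$ given by a surjection $\pi_1(R)\to\Alt$. The
Euler characteristic shows that $H_1(R;\cV)\ne0$. So
$K_0=R\times S^1\times[-1,1]$ can be marked by a class $z_0\ne0$. We split
$K_0$ along $S_0=R\times S^1\times\{0\}$.

Inductively we choose marked polyhedra $K_k$, splittings
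$K_k=K_k^+\cup K_k^-$ with intersection $S_k$, and good maps
$p_k:K_{k+1}\to K_k$ with $p_k(K^\pm_{k+1})\subset K_k^\pm$. We give
$K_{k+1}$ a metric for which $p_k$ does not increase distances. Write
$p_{l,m}:K_l\to K_m$ for the composite maps. As soon as $K_j$ and $K_m$ are
defined, we select a countable dense subset of the set of good maps
$K_j\to K_m$, in the uniform metric. The inductive step depends on $k$
modulo $3$.

\begin{itemize}
\item If $k\equiv0$, we take a selected map $g:K_j\to K_m$ with $j,m\le k$,
and apply Lemma \ref{amalgam} to $p_{k,m}$ and $g$. This gives $K_{k+1}$,
$p_k$, and a good map $u:K_{k+1}\to K_j$ with $gu=p_{k+1,m}$. We order these
tasks so that every selected map is eventually taken.
\item If $k\equiv1$, we apply Lemma \ref{manifold}, so that $K_{k+1}$ is a
closed manifold.
\item If $k\equiv2$, we apply Lemma \ref{cut} with $\ep=1/k$.
\end{itemize}
In the first two cases the splitting of $K_{k+1}$ is the preimage of that of
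$K_k$. The resulting sequence has the following property.

\medskip
\noindent$(*)$ \emph{For every good map $g:K_j\to K_m$ and every $\ep>0$,
there are arbitrarily large $l$ for which $K_l$ is a closed manifold and
some good map $u:K_l\to K_j$ satisfies $d(gu,p_{l,m})<\ep$.}
\medskip

Let $X=\varprojlim K_k$. The projections $X\to K_k$ are monotone, so the
preimages of connected open sets form a base of connected sets. Thus $X$ is
a locally connected continuum.

\begin{lemma}\label{homog}
$X$ is homogeneous.
\end{lemma}

\begin{proof}
We use a back-and-forth argument of the kind found in \cite{Mi}. Let
$x,y\in X$. We choose closed manifolds $M_i=K_{n_i}$ with $n_1<n_2<\cdots$,
good maps $g_i:M_{i+1}\to M_i$, and positive numbers $\eta_i\to0$. Writing
$a_i$ for the coordinate of $a\in X$ in $M_i$, we require that:
\begin{enumerate}
\item[(a)] $g_i(x_{i+1})=y_i$ for odd $i$, and $g_i(y_{i+1})=x_i$ for even
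$i$;
\item[(b)] $d(g_ig_{i+1},p_{n_{i+2},n_i})\le\eta_i/2$;
\item[(c)] if $d(s,t)\le\eta_{i+1}$, then $d(g_is,g_it)\le\eta_i/2$.
\end{enumerate}
Recall that in a connected open subset of a closed PL manifold any point can
be moved to any other by a PL homeomorphism which is supported in that
subset and isotopic to the identity. Take $\eta_1=1$, and let $g_1$ be
$p_{n_2,n_1}$ followed by such a homeomorphism of $M_1$ taking $x_1$ to
$y_1$.

Suppose that $g_i$ and $\eta_i$ are chosen, with $i$ odd; the even case is
symmetric. Choose $\eta_{i+1}\le\eta_i/2$ satisfying (c). Let
$U\subset M_i$ be a connected open neighborhood of $y_i$ of diameter less
than $\eta_i/4$. By $(*)$ there are $M_{i+2}$ and a good map
$u:M_{i+2}\to M_{i+1}$ such that $d(g_iu,p_{n_{i+2},n_i})<\eta_i/4$ and
$g_iu(y_{i+2})\in U$. The points $u(y_{i+2})$ and $x_{i+1}$ both lie in the
connected open set $g_i^{-1}(U)$. Let $h$ be a homeomorphism as above,
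supported in this set, which takes the first point to the second. Then
$g_{i+1}=hu$ satisfies (a) and (b).

Consider the closed relations
\[
R_i=\{(a,b)\in X\times X:d(g_i(a_{i+1}),b_i)\le\eta_i\}.
\]
Each of them projects onto both factors, because $g_i$ and the projections
of $X$ are onto. By (b) and (c) we have $R_{i+1}^{-1}\subset R_i$. So
$R_1\supset R_2^{-1}\supset R_3\supset\cdots$. By compactness the
intersection $R_\infty$ of this sequence projects onto both factors, and by
(a) it contains $(x,y)$.

If $(a,b),(a,b')\in R_\infty$, then $d(b_i,b_i')\le2\eta_i$ for all odd $i$.
The bonding maps do not increase distances, so $b=b'$. The even indices show
in the same way that $b$ determines $a$. Hence $R_\infty$ is the graph of a
homeomorphism taking $x$ to $y$.
\end{proof}

We return to the proof of Theorem \ref{example}. Put
$X^\pm=\varprojlim K_k^\pm$ and $C=X^+\cap X^-=\varprojlim S_k$. The sets
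$X^\pm$ are closed and cover $X$. Neither is all of $X$, since $X\to K_0$ is
onto. So $C$ separates $X$.

The sets $S_k$ are connected, so $C$ is a continuum. By Lemma \ref{cut}(1)
and the continuity of \v Cech cohomology, $H^1(C;\Z)=0$. By Lemma
\ref{cut}(2), $C$ maps to graphs with arbitrarily small fibers, so
$\dim C\le1$.

Choose a class in $H^2(K_0;\cV^*)$ which is nonzero on $z_0$. The bonding
maps are good, so its pullback to each $K_k$ is nonzero. By continuity
$H^2(X;\cV^*)\ne0$, and therefore $\dim X\ge2$. Since $X$ is homogeneous,
Lemmas \ref{wall} and \ref{krupski} apply and give $\dim X\le\dim C+1$.
Hence $\dim X=2$ and $\dim C=1$, and Theorem \ref{example} is proved. \qed

\end{document}
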